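\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{The sharp range of eigenvalue rigidity for shrinking Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonzero eigenvalues of the drifted Laplacian on an $n$-dimensional shrinking Ricci soliton are at least $\frac12$. Firstly, we show that if the $(n-2)^{\text{th}}$ eigenvalue is within a dimensional constant of $\frac12$, then the soliton is $\R^n$, $\Sp^2\times\R^{n-2}$ or $\mathbb{RP}^2\times\R^{n-2}$. No non-collapsing condition is assumed. Secondly, we show that the index $n-2$ is optimal for every $n\ge6$, by constructing solitons without a Euclidean factor whose first $n-3$ eigenvalues tend to $\frac12$. Lastly, we show that a non-collapsing condition restores the gap for the $(n-3)^{\text{th}}$ eigenvalue.
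\end{abstract}

\maketitle

\section{introduction}

A complete connected Riemannian manifold $(M^n,g)$ with a smooth function $f$ is a gradient shrinking Ricci soliton, or \emph{shrinker}, if
\begin{align}\label{sol}
\Ric+\nabla^2f=\tfrac12g .
\end{align}
Shrinkers generate self-similar Ricci flows and serve as singularity models. They carry a natural probability measure and a natural self-adjoint operator, the drifted Laplacian:
\[
d\mu=\frac{e^{-f}d\Vol_g}{\int_Me^{-f}d\Vol_g},\qquad \Delta_f=\Delta-\nabla_{\nabla f}.
\]

By \cite{BE85,HN14,CZ17}, the spectrum $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ of $-\Delta_f$ is discrete and $\lambda_1\ge\frac12$. Moreover, $\lambda_k=\frac12$ exactly when $M$ splits off the Gaussian soliton $\R^k$. This is the soliton counterpart of the Lichnerowicz--Obata theorem, whose stability was studied by Petersen \cite{Pe99} and Aubry \cite{Au05}.

Li, Zhang and Zhang \cite{LZZ24} found that shrinkers have an eigenvalue gap: if $\lambda_n\le\frac12+\delta(n)$, then $M=\R^n$. They also obtained gaps for $\lambda_{n-1}$ and $\lambda_{n-2}$, with $\delta$ depending on a lower bound for $\Vol_g(B_1(p))$. Here and below $p$ is a minimum point of $f$. For general $k$ they proved an almost splitting theorem. Their gap theorems use the rigidity of cylinders of Colding--Minicozzi \cite{CM25}, which has been extended by Li--Zhang \cite{LZ23} and Fang--Li \cite{FL26}. These rigidity results concern shrinkers near a fixed $n$-dimensional model, so they do not apply to collapsing sequences. Dong--Li \cite{DL24} rule out collapsing under a curvature bound and topological assumptions.

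In this paper we ask for which $k$ there is a gap depending only on the dimension. Our first main result is:

\begin{theorem}\label{T1}
For every $n\ge3$ there is $\delta=\delta(n)>0$ such that the following holds for every shrinker $(M^n,g,f)$.
\begin{enumerate}
\item If $\lambda_{n-2}\le\frac12+\delta$, then $M$ is isometric to $\R^n$, $\Sp^2\times\R^{n-2}$ or $\mathbb{RP}^2\times\R^{n-2}$.
\item If $\lambda_{n-1}\le\frac12+\delta$, then $M$ is the Gaussian soliton $\R^n$.
\end{enumerate}
\end{theorem}

Our second main result shows that one cannot go further. Let $\mathcal O(-q)$ be the total space of the complex line bundle of degree $-q$ over $\Sp^2$.

\begin{theorem}\label{T2}
Let $n\ge6$. For every sufficiently large integer $q$, the simply connected manifold $M_q=\mathcal O(-q)\times\Sp^{n-4}$ carries a shrinker, and these shrinkers satisfy
\[
\lambda_1(M_q)>\tfrac12,\qquad \lim_{q\to\infty}\lambda_{n-3}(M_q)=\tfrac12 .
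\]
\end{theorem}

Together the two theorems give:

\begin{corollary}\label{C}
Let $n\ge6$ and $1\le k\le n$. There is $\delta>0$ such that every $n$-dimensional shrinker with $\lambda_k\le\frac12+\delta$ splits off $\R^k$ if and only if $k\ge n-2$.
\end{corollary}

\begin{remark}
Shrinkers of dimension at most $3$ are classified. The only pairs $(n,k)$ for which we do not decide the existence of a gap are therefore $(4,1)$, $(5,1)$ and $(5,2)$. The constant in Theorem \ref{T1} is not explicit. The round sphere shows that it must be less than $\frac1{2(n-1)}$.
\end{remark}

Lastly, the failure of the gap at $k=n-3$ is caused only by collapsing:

\begin{theorem}\label{T3}
For $n\ge4$ and $v>0$ there is $\delta=\delta(n,v)>0$ such that every shrinker with $\Vol_g(B_1(p))\ge v$ and $\lambda_{n-3}\le\frac12+\delta$ is the product of $\R^{n-3}$ and a three-dimensional shrinker.
\end{theorem}

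Theorem \ref{T3} follows quickly from known compactness and rigidity theorems. The main step for Theorem \ref{T1} is to show that $\lambda_{n-2}\le\frac12+\delta$ prevents collapsing. We use a Gauss--Bonnet identity on the two-dimensional level sets of the eigenfunctions, in the spirit of Stern \cite{St22}, together with the Jacobian estimate and the codimension four theorem of Cheeger--Naber \cite{CN15}. Such level sets are also used for integral scalar curvature estimates in \cite{P1,P2}, and \cite{P1} contains an estimate of the same kind as Lemma \ref{RN} for harmonic maps.

The solitons of Theorem \ref{T2} are obtained by inserting a small Riemannian Schwarzschild metric into $\Sp^3/\mathbb Z_q\times\R^{n-3}$. Its mass cancels the second order obstruction that makes the cylinder rigid in \cite{CM25}. Ricci-flat metrics were glued into the soliton ODE in a different setting by Angenent--Knopf \cite{AK22}.

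\textbf{Organization:} Section 2 collects preliminary results. Section 3 contains estimates for the eigenfunctions and their level sets. Theorems \ref{T1} and \ref{T3} are proved in Section 4, and Theorem \ref{T2} in Section 5.

\section{preliminary results}

Let $R$ be the scalar curvature, and normalize $f$ by $R+|\nabla f|^2=f$. By \cite{Ch09,CZ10,HM11}, we have $R\ge0$ and $|2\sqrt f-d(\cdot,p)|\le C(n)$. Put $\Omega_L=\{f\le L\}$. On $\Omega_L$ we have $|\nabla f|^2\le L$. Hence volume doubling and the mean value inequality hold there, with constants depending only on $n$ and $L$; see \cite{WW09} and \cite[Section 2]{LZZ24}.

Integrating $\Delta_ff=\frac n2-f$ and $\Delta_fR=R-2|\Ric|^2$ gives (see \cite{MS13})
\begin{align}\label{int}
\int f\,d\mu=\frac n2,\qquad \mu(M\setminus\Omega_L)\le\frac n{2L},\qquad 2\int|\Ric|^2d\mu=\int R\,d\mu\le\frac n2 .
\end{align}
Moreover $\Delta_f\Ric+2\Rm(\Ric)=\Ric$. If $\Delta_fu=-\lambda u$, then (see \cite{CM25})
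\begin{align}\label{comm}
\Delta_f\nabla u=(\tfrac12-\lambda)\nabla u,\qquad \Delta_f\nabla^2u+2\Rm(\nabla^2u)=(1-\lambda)\nabla^2u .
\end{align}

The conformal metric $e^{-2f/(n-2)}g$ has Ricci curvature bounded by $C(n,L)$ on $\Omega_L$. Thus the theory of \cite{An90,CC96,CC00,CN15} applies to shrinkers in the following form; see \cite{LLW21,HLW21,ZZ19}.

\begin{lemma}[Non-collapsed limits]\label{lim}
Let $(M_i^n,g_i,f_i)$ be shrinkers and $x_i\in\Omega_L\subset M_i$. Suppose that $r_i\equiv1$ or $r_i\to0$, and that $\Vol(B_{r_i}(x_i))\ge vr_i^n$ for some $v>0$. Then a subsequence of $(M_i,r_i^{-2}g_i,x_i)$ has a pointed Gromov--Hausdorff limit $Z$ with the following properties.
\begin{enumerate}
\item The set $\mathcal R$ of points with a Euclidean tangent cone is open, and the metrics and potentials converge smoothly on it.
\item $\mathcal R$ is connected, $Z$ is its metric completion, and $\mathcal S=Z\setminus\mathcal R$ has Hausdorff dimension at most $n-4$.
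\item If $r_i\to0$, then $\mathcal R$ is Ricci-flat and $Z$ splits along any line.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{split}
In Lemma \ref{lim}, suppose that there are functions $v_1,\dots,v_{n-3}$ on $\mathcal R$ whose gradients are parallel and orthonormal. Then $\mathcal S=\emptyset$ and $Z=\R^{n-3}\times Y^3$, with Euclidean coordinates $v_a$.
\end{lemma}

\begin{proof}
Suppose first that $r_i\to0$. Each $v_a$ extends to a $1$-Lipschitz function on $Z$. The flow of $\nabla v_a$ has unit speed and preserves volume. So the points outside a ball $B_{2s}$ whose trajectories reach $B_s$ within time $t$ have volume at most $t\Vol(B_{2s})/s\le Cts^{n-1}$. Since $\mathcal H^{n-1}(\mathcal S)=0$, almost every trajectory is complete.

A complete trajectory is a line, and $v_a$, being $1$-Lipschitz, is the coordinate of the resulting splitting. Hence $Z=\R^{n-3}\times Y$. The set $\mathcal S$ is invariant under $\R^{n-3}$ and has dimension at most $n-4$, so it is empty.

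If $r_i\equiv1$, each tangent cone of $Z$ is a limit of the first kind. The rescalings of $Z$ converge smoothly on its regular part, and the rescaled functions $v_a$ pass to the limit. So each tangent cone is smooth, hence Euclidean. Thus $Z$ is smooth, and the $v_a$ split it.
\end{proof}

The three-dimensional shrinkers are $\R^3$, $\Sp^2\times\R$, $\mathbb{RP}^2\times\R$, the twisted quotient $\Sp^2\times_{\mathbb Z_2}\R$, and the space forms $\Sp^3/\Gamma$; see \cite{CCZ08}. The next result is due to \cite{Yo09,LW20} for $\R^n$, to \cite{CM25} for round cylinders, and to \cite[Theorem 1.2]{LZ23} for their finite quotients (see also \cite{FL26}).

\begin{lemma}[Rigidity of the models]\label{rig}
Let $Y$ be a three-dimensional shrinker. If $n$-dimensional shrinkers $(M_i,g_i,p_i)$ converge to $Y\times\R^{n-3}$ in the pointed Gromov--Hausdorff sense, then $M_i$ is isometric to $Y\times\R^{n-3}$ for large $i$.
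\end{lemma}

\section{estimate of eigenfunctions}

In this section $k\le n$ and $\lambda_k\le\frac12+\delta$, with $0<\delta\le1$. Constants $C$ depend only on $n$ and $L$. Choose eigenfunctions $u=(u_1,\dots,u_k)$ for $\lambda_1,\dots,\lambda_k$ such that the matrix $G_{ab}=\langle\nabla u_a,\nabla u_b\rangle$ satisfies $\int G\,d\mu=I$. The first lemma is a version of \cite[Lemma 3.1]{LZZ24}.

\begin{lemma}\label{eig}
We have $\int|\nabla^2u|^2d\mu\le k\delta$ and $\int|G-I|\,d\mu\le C\sqrt\delta$. Moreover $|\nabla u|\le C$ on $\Omega_L$.
\end{lemma}

\begin{proof}
The first estimate follows by testing \eqref{comm} with $\nabla u_a$. For a unit vector $e\in\R^k$, the function $|\nabla(e\cdot u)|$ has $L^2$ norm $1$. Since $\lambda_1\ge\frac12$, its variance is at most $2k\delta$. Polarization gives the second estimate. The third follows from \eqref{comm}, the mean value inequality and $\mu(\Omega_n)\ge\frac12$.
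\end{proof}

For the rest of the section let $k=n-2\ge2$, and put
\[
\omega=du_1\wedge\dots\wedge du_k,\qquad J=|\omega|=\sqrt{\det G}.
\]
On $\Omega_L$, \eqref{comm} gives
\begin{align}\label{om}
|\nabla\omega|\le C|\nabla^2u|,\qquad|\Delta_f\omega|\le C(|\nabla^2u|^2+\delta).
\end{align}
On $\{J>0\}$ the level sets $\Sigma$ of $u$ are surfaces. Let $K$ be their Gauss curvature and $A$ their second fundamental form, and set $A=0$ on $\{J=0\}$. Since $|A|\le C|\nabla(\omega/J)|$, we have
\begin{align}\label{JA}
J|A|\le C|\nabla^2u|\quad\text{on }\Omega_L.
\end{align}
The next estimate follows an argument of \cite{CN15}.

\begin{lemma}\label{en}
The distribution $\Delta_fJ$ is a measure. The measure
\[
\mathcal E=\left(\delta+|\nabla^2u|^2+J|A|^2+|\Delta_fJ|\right)\mu
\]
satisfies $\mathcal E(\Omega_L)\le C\sqrt\delta$.
\end{lemma}

\begin{proof}
Computing $\Delta_f\sqrt{J^2+\tau}$ and letting $\tau\to0$, we get
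\[
\Delta_fJ+|\Delta_f\omega|\ge J|\nabla(\omega/J)|^2\,1_{\{J>0\}}
\]
as distributions. So the left side is a nonnegative measure. Test it with a cutoff $\psi=\psi(f)$ that equals $1$ on $\Omega_L$ and is supported in $\Omega_{2L}$. Since $|\Delta_f\psi|\le C$, Lemma \ref{eig} and \eqref{om} bound the result by
\[
\int(J-1)\Delta_f\psi\,d\mu+\int\psi|\Delta_f\omega|\,d\mu\le C\sqrt\delta.\qedhere
\]
\end{proof}

For an orthonormal frame $e_1,\dots,e_k$ normal to $\Sigma$, put $R_N=\sum_{a\ne b}\sec(e_a,e_b)$. The Gauss equation gives
\begin{align}\label{gauss}
2K=R-2\sum_a\Ric(e_a,e_a)+R_N+O(|A|^2).
\end{align}
We need to control $R_N$ without a lower bound for $J$.

\begin{lemma}\label{RN}
If $0\le\psi\le1$ is Lipschitz and has compact support in $\Omega_L\cap\{J>0\}$, then
\[
\Big|\int\psi JR_N\,d\mu\Big|\le C\sqrt\delta\Big(1+\int J|\nabla\psi|^2d\mu\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
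Let $P=G^{1/2}$ have eigenvalues $\sigma_1\ge\dots\ge\sigma_k>0$, so that $J\le C\sigma_{k-1}\sigma_k$. Define a smooth orthonormal frame by $\nabla u_a=\sum_bP_{ab}e_b$. In a basis that diagonalizes $P$ at a given point, $\nabla P_{ab}=\nabla G_{ab}/(\sigma_a+\sigma_b)$. Hence
\[
|\nabla P|\le C|\nabla^2u|,\qquad|\nabla e_a|+|\nabla\log J|\le C|\nabla^2u|/\sigma_k .
\]

Let $\mathcal K$ be the curvature operator restricted to $\Lambda^2\R^k$ by means of the frame, so that $R_N=2\operatorname{tr}\mathcal K$. Let $\mathcal P=P\otimes1+1\otimes P$ act on $\Lambda^2\R^k$. Its eigenvalues are $\sigma_a+\sigma_b$ with $a<b$, so $\mathcal P\ge\sigma_{k-1}$. Also
\[
\mathcal P(e_a\wedge e_b)=\nabla u_a\wedge e_b+e_a\wedge\nabla u_b .
\]
Therefore
\[
JR_N=2\operatorname{tr}(\mathcal K\mathcal P\cdot J\mathcal P^{-1})=\sum_a\langle\Rm(\nabla u_a,\cdot,\cdot,\cdot),S_a\rangle,
\]
where $S_a$ is a contraction of $J\mathcal P^{-1}$ with three frame vectors. The bounds above give
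\[
|S_a|\le\frac{CJ}{\sigma_{k-1}}\le C\sqrt J,\qquad|\nabla S_a|\le\frac{CJ|\nabla^2u|}{\sigma_{k-1}\sigma_k}\le C|\nabla^2u| .
\]
By the Ricci identity, $\Rm(\nabla u_a,\cdot,\cdot,\cdot)$ is an antisymmetrization of $\nabla^3u_a$. After one integration by parts, the integral is at most
\[
C\int\big(|\nabla^2u|^2+|\nabla^2u|+|\nabla^2u|\sqrt J\,|\nabla\psi|\big)d\mu
\]
in absolute value. Lemma \ref{eig} finishes the proof.
\end{proof}

\section{proof of Theorem \ref{T1} and Theorem \ref{T3}}

The main result of this section is:

\begin{theorem}\label{NC}
For $n\ge4$ there are $\delta(n),v(n)>0$ such that every shrinker with $\lambda_{n-2}\le\frac12+\delta(n)$ satisfies $\Vol_g(B_1(p))\ge v(n)$.
\end{theorem}

Suppose that this fails. Then there are shrinkers $M_i$ with $\lambda_{n-2}\le\frac12+\delta_i$, where $0<\delta_i\to0$ and $\Vol(B_1(p_i))\to0$. We use the notation of Section 3 with $k=n-2$, usually omit $i$, and write $o(1)$ for terms that vanish as $i\to\infty$. Fix $L\ge n$. Define
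\[
\rho(x)=\sup\{r\le1:\ |\Rm|\le r^{-2}\text{ and }{\rm inj}\ge r\text{ on }B_r(x)\}.
\]
This function is positive and $1$-Lipschitz, and $\Vol(B_{\rho(x)}(x))\ge c(n)\rho(x)^n$. By volume doubling, $\rho\to0$ uniformly on $\Omega_{3L}$. For $\Lambda\ge2$ put
\[
N_\Lambda(x)=\{y\in B_{\Lambda\rho(x)}(x):\rho(y)>\rho(x)/\Lambda\}.
\]
We call $x\in\Omega_{2L}$ \emph{$\Lambda$-good} if
\begin{align}\label{good}
\rho(x)^2\,\mathcal E(N_\Lambda(x))\le\Lambda^{-1}\int_{B_{\rho(x)/2}(x)}J\,d\mu .
\end{align}
Near a good point, the collapsing takes place along the level sets:

\begin{lemma}\label{blow}
Suppose that, along a subsequence, $x_i$ is $\Lambda_i$-good and $\Lambda_i\to\infty$. Then $(M_i,\rho(x_i)^{-2}g_i,x_i)$ subconverges smoothly to $\R^{n-2}\times X$, where $X=\R^2/\Gamma$ is a complete flat surface. The shortest nonzero translation in $\Gamma$ has length in $[2,4]$, and the limit of $\rho/\rho(x_i)$ takes values in $[\frac12,2]$. Constant multiples of $\omega$ converge in $C^1_{\rm loc}$ to the volume form of $\R^{n-2}$.
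\end{lemma}

\begin{proof}
Write $r=\rho(x_i)$, $B=B_{r/2}(x_i)$ and $\bar J=\fint_BJ\,d\mu$. By \eqref{good}, $\bar J>0$. Let $Z$ be the limit given by Lemma \ref{lim}. The sets $N_{\Lambda_i}(x_i)$ eventually contain any compact part of $\mathcal R$. So, with norms taken in $g_i$,
\begin{align}\label{small}
r^2\bar J^{-1}\big(\delta+|\nabla^2u|^2+|\Delta_fJ|\big)\to0\quad\text{locally on $\mathcal R$, as measures.}
\end{align}

Rotate $u$ so that $\fint_BG\,d\mu$ is diagonal, with entries $s_1^2\ge\dots\ge s_k^2$. Since $J\le C|\nabla u_{k-1}||\nabla u_k|$, we have
\[
\bar J\le Cs_{k-1}s_k\le Cs_a^2\qquad\text{for }a\le k-1=n-3 .
\]
For these $a$, put $v_a=(u_a-u_a(x_i))/(rs_a)$. In the rescaled metric the gradients $\nabla v_a$ are orthonormal on average over $B$. By \eqref{small}, $\nabla^2v_a\to0$ in $L^2_{\rm loc}(\mathcal R)$, and by \eqref{comm}, $|\Delta_f\nabla v_a|\le Cr^2\delta/s_a\to0$. Since $\mathcal R$ is connected, the Poincar\'e inequality and elliptic estimates show that the $v_a$ subconverge in $C^2_{\rm loc}(\mathcal R)$. The limits have parallel orthonormal gradients. By Lemma \ref{split}, $Z=\R^{n-3}\times Y^3$ is smooth. It is flat, because $Y$ is Ricci-flat.

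On any ball of $Z$, compare $J/\bar J$ with the $f$-harmonic function that has the same boundary values. By \eqref{small} their difference tends to $0$ in $L^1$. By Harnack's inequality, $J/\bar J$ therefore subconverges in $L^1_{\rm loc}$ to a nonnegative harmonic function on $Z$. This function is constant, and so it equals $1$.

The form $\tilde\omega=r^{-k}\omega/\bar J$ has rescaled norm $J/\bar J$. By \eqref{om}, \eqref{small} and the mean value inequality for $\nabla^2u$, we have $\Delta_f\tilde\omega\to0$ locally uniformly. So $\tilde\omega$ subconverges in $C^1_{\rm loc}$ to a harmonic form of norm $1$, which is parallel by Bochner's formula.

Since $dv_a\wedge\tilde\omega=0$, the limit is $dv_1\wedge\dots\wedge dv_{k-1}\wedge\alpha$ for a parallel unit $1$-form $\alpha$ on $Y$. The submanifolds $\{v_1=\dots=v_{k-1}=0\}$ converge to $Y$, and on them $\alpha$ is the limit of constant multiples of $du_k$. Hence $\alpha$ is exact, and $Y=\R\times X$.

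Finally, $X\ne\R^2$ by the definition of $\rho$. Let $l$ be the length of the shortest nonzero translation in $\Gamma$. The square of a glide reflection is a translation, so $l/4\le{\rm inj}\le l/2$ on $X$. The limit of $\rho/r$ therefore takes values in $[l/4,l/2]$. It equals $1$ at the base point, which gives the remaining claims.
\end{proof}

Next we remove the points that are not good, and construct a line field on what remains. Put
\[
Q(x)=\fint_{B_{100\rho(x)}(x)}(1+|\Ric|+|\nabla^2u|)\,d\mu .
\]

\begin{lemma}\label{line}
Let $0<\epsilon<1$. For large $i$ there is a Lipschitz function $\phi:M\to[0,1]$ with the following properties, where $D=\Omega_{2L}\cap\operatorname{supp}\phi$ and $C=C(n,L)$.
\begin{enumerate}
\item $|\nabla\phi|\le C/\rho$ and $\int_{\{\phi<1\}}J\rho^{-2}d\mu=o(1)$.
\item $J>0$ on $D$, and $\int_DQ\,d\mu\le C$.
\item Each level set $\Sigma$ carries, near $\Sigma\cap D$, a smooth unit tangent field $T$, defined up to sign, such that on $\Sigma\cap D$
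\[
|\nabla^\Sigma T|\le\epsilon/\rho,\qquad J|Tf|\le C\rho\,Q .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{blow} we can fix $\Lambda$ so that, for large $i$, the geometry at every $\Lambda$-good point is as close as we wish to one of the models of that lemma.

Choose a maximal family $x_j\in\Omega_{2L}$ for which the balls $B_{\rho_j/100}(x_j)$ are disjoint, where $\rho_j=\rho(x_j)$. The balls $B_{\rho_j/20}(x_j)$ then cover $\Omega_{2L}$. If $y\in N_\Lambda(x_j)$, then
\[
\rho(y)/(\Lambda+1)\le\rho_j\le\Lambda\rho(y),\qquad d(y,x_j)\le\Lambda^2\rho(y).
\]
So the sets $N_\Lambda(x_j)\subset\Omega_{3L}$ have overlap at most $C(n,L,\Lambda)$.

For each $x_j$ that is not good, take a radial cutoff that equals $0$ on $B_{\rho_j/4}(x_j)$ and $1$ outside $B_{\rho_j/2}(x_j)$. Let $\phi$ be the minimum of these functions and $1$. Since \eqref{good} fails at these points,
\[
\int_{\{\phi<1\}}J\rho^{-2}d\mu\le C(n,L,\Lambda)\,\mathcal E(\Omega_{3L}).
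\]
Lemma \ref{en} now gives (1).

Each $x\in D$ lies within $\rho_j/20$ of a good point $x_j$. So on $B_{100\rho(x)}(x)$, the function $J$ is positive and comparable to $J(x)$, and $\rho$ is comparable to $\rho(x)$. Fubini's theorem, volume doubling, \eqref{int} and Lemma \ref{eig} give (2).

We have $\nabla^2_\Sigma f=\nabla^2f+\langle A,\nabla f\rangle$. By \eqref{JA} and the mean value inequality for $\Ric$ and $\nabla^2u$,
\begin{align}\label{Q}
J(x)\sup_{B_{50\rho(x)}(x)}|\nabla^2_\Sigma f|\le CQ(x)\qquad(x\in D).
\end{align}
At scale $\rho(x)$, the surface $\Sigma$ through $x$ is $C^1$-close to the model $X$ on a large ball, and its Gauss curvature is small.

Suppose first that a component of $\Sigma$ is closed and has diameter at most $20\rho(x)$ for some $x\in D$ on it. It is then close to a flat torus or Klein bottle, and we transplant a parallel line field. Since $f|_\Sigma$ has a critical point on the component, \eqref{Q} gives (3) there.

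On the other components that meet $D$, each model $X$ has diameter greater than $10$. Hence all its translations of length at most $8$ are parallel. On the intrinsic ball of radius $\rho(x)/10$ about $x\in D$, a shortest translation determines a geodesic loop of length at most $5\rho(x)$, depending smoothly on its base point. Let $T_x$ be its initial direction. Geodesics and Jacobi fields are close to the flat ones, so $\rho|\nabla^\Sigma T_x|$ is small. Taylor's formula along the loop gives
\[
|T_xf|\le C\rho\sup|\nabla^2_\Sigma f|,
\]
with the supremum taken over the loop.

Where two of the fields $T_x$ overlap, both come from translations of length at most $8$. So the angle between them is small, up to sign. Take a partition of unity with bounded overlap and gradients at most $C/\rho$. Align the signs locally, average the $T_x$, and normalize. Both estimates persist, and \eqref{Q} gives (3).
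\end{proof}

\begin{proof}[Proof of Theorem \ref{NC}]
Let $\chi=\chi(f)$ be a smooth nonincreasing cutoff that equals $1$ on $\Omega_L$ and is supported in $\Omega_{2L}$, with $|\chi'|\le1$. Put $F=\chi e^{-f}$.

On a surface, a unit field $T$ satisfies $\dv V=K$, where $V=\nabla_TT-(\dv T)T$. Hence, on $\Sigma$,
\[
\dv\big(FV-(TF)T\big)=FK-\nabla^2_\Sigma F(T,T)-2(TF)\dv T .
\]
No term depends on the sign of $T$. By \eqref{sol},
\[
-\nabla_\Sigma^2F(T,T)\ge e^{-f}\Big[(\chi-\chi')\big(\tfrac12-|\Ric|\big)-C|A|-C|Tf|\Big].
\]
Multiply the identity by $\phi$, integrate over $\Sigma$, and eliminate $T$ using Lemma \ref{line} (3). Then integrate over the values of $u$. The coarea formula, \eqref{JA} and Lemma \ref{line} give
\begin{align}\label{up}
&\int\phi J\Big[\chi K+(\chi-\chi')\big(\tfrac12-|\Ric|\big)\Big]d\mu\\
&\qquad\le C\int_D\big(J|A|+(\rho+\epsilon)Q\big)d\mu+C\int_{\{\phi<1\}}J\rho^{-2}d\mu\le C\epsilon+o(1).\notag
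\end{align}

We now evaluate the left side. On $\Omega_{2L}$, the quantities
\[
\phi J-1\qquad\text{and}\qquad\sum_a(\phi J\,e_a\otimes e_a-\nabla u_a\otimes\nabla u_a)
\]
are bounded. By Lemmas \ref{eig} and \ref{line} (1), they tend to $0$ in measure. Recall also that $\Ric$ is bounded in $L^2$. The identity
\[
\Ric(\nabla u_a,\nabla u_a)=\dv\big(\nabla^2u_a(\nabla u_a)-\Delta u_a\nabla u_a\big)+(\Delta u_a)^2-|\nabla^2u_a|^2
\]
shows that $\int\chi\,\Ric(\nabla u_a,\nabla u_a)\,d\mu=o(1)$. Thus \eqref{gauss}, Lemma \ref{en}, and Lemma \ref{RN} with $\psi=\phi\chi$ give
\[
\int\phi J\chi K\,d\mu=\frac12\int\chi R\,d\mu+o(1).
\]

By \eqref{int}, replacing $\chi$ by $1$ costs at most $C(n)L^{-1/2}$. Up to this error and $o(1)$, the left side of \eqref{up} is
\[
\int\big(\tfrac12R+\tfrac12-|\Ric|\big)d\mu=\int\big(|\Ric|^2-|\Ric|+\tfrac12\big)d\mu\ge\frac14 .
\]
Hence $\frac14\le C(n)L^{-1/2}+C(n,L)\epsilon+o(1)$. This is false if we choose $L$ large, then $\epsilon$ small, and then $i$ large.
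\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Otherwise there are shrinkers $M_i$, none of them such a product, with $\Vol(B_1(p_i))\ge v$ and $\lambda_{n-3}\to\frac12$. Take the limit $Z$ of Lemma \ref{lim} with $x_i=p_i$ and $r_i=1$. By Lemma \ref{eig} and elliptic estimates, the functions $u_a-u_a(p_i)$, $a\le n-3$, subconverge on $\mathcal R$ to functions with parallel orthonormal gradients. By Lemma \ref{split}, $Z=\R^{n-3}\times Y$ is a smooth shrinker, and hence so is $Y$. This contradicts Lemma \ref{rig}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Theorems \ref{NC} and \ref{T3}, there is $\delta(n)<\frac14$ such that $\lambda_{n-2}\le\frac12+\delta$ implies $M=Y^3\times\R^{n-3}$. For $n=3$ this is trivial. It follows that $\lambda_1(Y)<\frac34$. Since $\lambda_1(\Sp^3/\Gamma)\ge\frac34$ and $\lambda_1(\Sp^2\times_{\mathbb Z_2}\R)\ge1$, we obtain (1). The two non-flat solitons in (1) have $\lambda_{n-1}=1$, which gives (2).
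\end{proof}

\section{proof of Theorem \ref{T2}}

Let $m=n-4\ge2$. In this section $f$ is not normalized. Let $\sigma_1,\sigma_2,\sigma_3$ be the standard coframe of the unit sphere $\Sp^3$, with $\sigma_3$ dual to the Hopf fibers. Let $\mathbb Z_q$ act along these fibers. On $(\ell,\infty)\times\Sp^3/\mathbb Z_q\times\Sp^m$ consider
\[
g=h^{-1}dr^2+4e^{2\alpha}\sigma_3^2+4e^{2\beta}(\sigma_1^2+\sigma_2^2)+r^2g_{\Sp^m},
\]
where $h,\alpha,\beta$ and $f$ are functions of $r$. Put
\[
\gamma=\tfrac12\log h,\qquad\vartheta=\alpha-\gamma,\qquad W=r^me^{\vartheta+2\beta-f}.
\]
Then $\Delta_f\psi=W^{-1}(Wh\psi')'$ for radial functions $\psi$. The mixed components of \eqref{sol} vanish by symmetry, and \eqref{sol} is equivalent to
\begin{gather}
(Wh)'=W\Big(\frac{h+m-1}r-\frac r2\Big),\label{E1}\\
\Delta_f\alpha=\tfrac12e^{2\alpha-4\beta}-\tfrac12,\qquad\Delta_f\beta=e^{-2\beta}-\tfrac12e^{2\alpha-4\beta}-\tfrac12,\label{E2}\\
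\Delta_f\gamma=h(\alpha'^2+2\beta'^2-\gamma'^2)+\frac{h'}r+\frac{(m-1)(h-1)}{r^2}.\label{E3}
\end{gather}
Here \eqref{E1} and \eqref{E2} are the components along $\Sp^m$ and $\Sp^3$. Equation \eqref{E3} is the radial component, written by means of Bochner's formula for the function $r$.

By \eqref{E1}, $\Delta_f=h\partial_r^2+(\frac{h+m-1}r-\frac r2)\partial_r$. So \eqref{E2}--\eqref{E3} is a closed system for
\[
y=(y_1,y_2,y_3)=\big(\tfrac13(\alpha+2\beta),\ \alpha-\beta,\ \gamma\big),
\]
and \eqref{E1} then determines $f$ up to a constant. Equations \eqref{E2} become $\Delta_fy_j=F_j(y)$ for $j=1,2$, where
\[
F_1=\tfrac16e^{-2y_1}(4e^{2y_2/3}-e^{8y_2/3})-\tfrac12,\qquad F_2=e^{-2y_1+2y_2/3}(e^{2y_2}-1).
\]

The solution $y=0$ is the cylinder $\Sp^3/\mathbb Z_q\times\R^{m+1}$. Put $w=r^me^{-r^2/4}$ and $\mathcal L\psi=w^{-1}(w\psi')'$. The linearization at $y=0$ is
\begin{align}\label{lin}
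\mathcal Ly_1=-y_1,\qquad\mathcal Ly_2=2y_2,\qquad\mathcal Ly_3=\frac2ry_3'+\frac{2(m-1)}{r^2}y_3 .
\end{align}
Its solutions that are bounded near $r=0$ are $(x_1\varphi_1,x_2\varphi_2,x_3\varphi_3)$ with $x\in\R^3$, where
\[
\varphi_1=r^2-2(m+1),\qquad\varphi_2=1+O(r^2),\qquad\varphi_3=r^2+O(r^4).
\]
By the maximum principle, $\varphi_2,\varphi_3>0$ for $r>0$. Integration by parts gives
\begin{align}\label{I}
I:=\int_0^\infty\varphi_1^3w\,dr=2\int_0^\infty\varphi_1\varphi_1'^2w\,dr=8\int_0^\infty\varphi_1^2w\,dr>0 .
\end{align}

We construct solutions near infinity, then solutions that close up smoothly at $r=\ell$, and then match them.

With $P=ry'$ and $F=(F_1,F_2,0)$, the system reads
\begin{align}\label{out}
\frac{2h}rP'-P=2F(y)+r^{-2}\mathcal G(y_3,P),
\end{align}
where $\mathcal G$ is smooth and $\mathcal G(0,0)=0$. On $\mathcal D=\{y_1\ge-1,\ |y_2|\le1,\ |y_3|\le1\}$, the map $F$ is bounded and Lipschitz. The \emph{truncated system} is obtained by replacing $y$ in $h$, $F$ and $\mathcal G$ by the nearest point of $\mathcal D$.

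\begin{lemma}[Outer solutions]\label{outer}
Let $r_1$ be sufficiently large. For each $\xi\in\R^3$ the truncated system has a solution on $[r_1,\infty)$ with
\[
y(r_1)=\xi,\qquad |y|+r|y'|\le C|\xi|r^C,
\]
such that $y'(r_1)$ depends continuously on $\xi$. If $0<\xi_1\le1$ and $|\xi_2|+|\xi_3|\le\xi_1/2$, this solution stays in $\mathcal D$.
\end{lemma}

\begin{proof}
Consider continuous maps $P$ with $|P|\le2\sup_{\mathcal D}|F|+1$. Put $y=\xi+\int_{r_1}^rP\,ds/s$ and
\begin{gather*}
\mathcal T_\xi P(r)=-\int_r^\infty\kappa(r,s)\big(2F(y)+s^{-2}\mathcal G(y_3,P)\big)(s)\,ds,\\
\kappa(r,s)=\frac s{2h(s)}\exp\Big(-\int_r^s\frac{t\,dt}{2h(t)}\Big).
\end{gather*}
Fixed points of $\mathcal T_\xi$ solve the truncated system. Since $\kappa(r,\cdot)$ is a probability density, $\mathcal T_\xi$ preserves the bound on $P$ when $r_1$ is large.

We have $\kappa\le Cse^{-c(s^2-r^2)}$. Changing $h$ by at most $\tau$ on $[r,s]$ changes $\kappa$ by at most $C\tau se^{-c(s^2-r^2)}$. We use the norm $\|P\|=\sup(r_1/r)^N|P|$ and the inequality $\log(s/r)\le(s^2-r^2)/(2r^2)$. For $r_1^2\ge N/c$ we obtain
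\[
\|\mathcal T_\xi P-\mathcal T_{\tilde\xi}\tilde P\|\le C|\xi-\tilde\xi|+C(N^{-1}+r_1^{-2})\|P-\tilde P\|,
\]
with $C$ independent of $N$ and $r_1$. So $\mathcal T_\xi$ is a contraction if $N$ and then $r_1$ are large. Its fixed point is Lipschitz in $\xi$ and vanishes for $\xi=0$.

Applying this with any $r\ge r_1$ as the initial radius gives $|P|\le C\min(|y|,1)$. Hence $|y(s)|\le(s/r)^C|y(r)|$ for $s\ge r$, which proves the growth bound. Substituting these bounds into the fixed point equation gives
\[
|P+2F(y)|\le Cr^{-2}\min(|y|,1).
\]

Now $-2F_1\ge1-e^{-2y_1}$, and $F_2$ has the sign of $y_2$. So, as long as $y_1>0$ and $|y_2|+|y_3|\le\min(y_1,1)$, we have
\[
y_1'>0,\qquad(|y_2|+|y_3|)'\le Cr^{-3}\min(y_1,1).
\]
For $\xi$ as in the statement, this gives $|y_2|+|y_3|\le(\frac12+Cr_1^{-2})\min(y_1,1)$. The two conditions therefore persist for all $r$.
\end{proof}

Fix such an $r_1$ with $\varphi_1(r_1)>0$. Near $r=\ell$ we use the unknown $U=(\vartheta,\beta,\theta)$, where
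\[
W=r^m\exp\Big(-\frac{r^2}4-\int_\ell^rs\theta\,ds\Big).
\]
Put $E=e^{2\vartheta-4\beta}$ and consider the system
\begin{equation}\label{in}
\begin{aligned}
h&=\frac rW\int_\ell^rW\Big(\frac{m-1}{s^2}-\frac12\Big)ds,\\
\beta'&=\frac1{Wh}\int_\ell^rW\big(e^{-2\beta}-\tfrac12hE-\tfrac12\big)ds,\\
\vartheta'&=\frac{e^{-\vartheta}}{Wh^2}\int_\ell^rWh^2e^\vartheta\big(\tfrac12(E-1)-\theta-2\beta'^2\big)ds,\\
\theta'&=\frac2r\Big(\vartheta'^2+2\beta'^2+\frac{h'\vartheta'}h\Big).
\end{aligned}
\end{equation}
The first line is \eqref{E1} with $h(\ell)=0$. It implies
\begin{align}\label{N}
H:=\frac{h'}r+\frac{(m-1)(h-1)}{r^2}=h\theta+\frac{h-1}2,\qquad\Delta_f\gamma=H+\frac{rh\theta'}2 .
\end{align}
So the last line is \eqref{E3}. The second line is the equation for $\beta$, and the third is the equation for $\alpha$ minus \eqref{E3}.

Write $h=(r-\ell)\hat h$ and substitute $s=\ell+t(r-\ell)$ in the integrals. The right sides of \eqref{in} are then locally Lipschitz functions of $U\in C^0$, and they are $C^j$ up to $r=\ell$ whenever $U$ is. For $0<\ell<1$ and $a\in\R^3$, Picard iteration gives a unique smooth local solution with $U(\ell)=a$, depending continuously on $(\ell,a)$.

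In terms of the distance from $\{r=\ell\}$, the function $r$ is smooth and even. The function $2e^\alpha=2\sqrt h\,e^\vartheta$ is smooth and odd, with initial slope $h'(\ell)e^{a_1}$. Thus $g$ and $f$ extend smoothly across the zero section of $\mathcal O(-q)\times\Sp^m$ provided that
\begin{align}\label{bolt}
\Big(\frac{m-1}\ell-\frac\ell2\Big)e^{a_1}=q .
\end{align}
From now on $\ell=\ell(q,a)$ is defined by \eqref{bolt}, and $o(1)$ refers to $q\to\infty$. Put
\[
\varepsilon=\ell^{m-1},\qquad d=(\ell/r)^{m-1},\qquad\mathsf Aa=\Big(a_1,\ a_2,\ \frac{a_1-2a_2+(m-1)a_3}m\Big).
\]
For comparison, the Schwarzschild metric has $h=1-d$.

\begin{lemma}[Inner solutions]\label{inner}
Let $r_0,\eta>0$ be small and $q$ large. For $|a|\le\eta$ the solution exists on $[\ell,r_0]$. With $C=C(m)$, it satisfies
\begin{gather}
|U(r_0)-\mathsf Aa|\le C(r_0^2\eta+\eta^2)+o(1),\label{A}\\
|U|+r|U'|+|1-h|+r|h'|\le C(|U(r_0)|+d).\label{B}
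\end{gather}
\end{lemma}

\begin{proof}
As long as $|U|\le1$ and $r\le1$, $W$ is comparable to $r^m$ and $h$ is comparable to $1-d$. Suppose in addition that $|U|\le\nu:=c_1+c_2d$ on $[\ell,r]$, for constants $c_1,c_2\ge0$. Any function of this form satisfies
\[
\int_\ell^rs^m\nu\,ds\le Cr^{m+1}(1-d)\nu(r).
\]
By \eqref{N}, $(r^{m-1}e^{-r^2/4}(1-h))'=-wh\theta$. From this and \eqref{in} we obtain successively
\begin{equation}\label{pt}
\begin{gathered}
|1-h|+r|h'|\le C(d+r^2\nu),\qquad|\beta'|\le Cr(\nu+d),\\
|\vartheta'|\le Crh(\nu+r^2d),\qquad|\theta'|\le Cr(\nu+d)+C\frac dr\min(\nu,1).
\end{gathered}
\end{equation}
For the products we have also used the same bounds with $\nu=1$.

First take $\nu=\sup_{[\ell,r]}|U|$. Since $\int_\ell^1(d/r)\,dr\le1$ and $\int_\ell^1rd\,dr=o(1)$, Gronwall's inequality gives $|U|\le C\eta+o(1)$. So the solution reaches $r_0$. Moreover, $\vartheta$, $\beta$ and $f-r^2/4$ vary by at most $Cr_0^2\eta+o(1)$ on $[\ell,r_0]$.

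From $f'=\vartheta'+2\beta'+r(\theta+\frac12)$ and \eqref{in} we compute
\begin{align*}
\Delta_ff+\frac{r^2}4-\frac{m+1}2={}&2(e^{-2\beta}-1)-\frac h2(E-1)+\Big(h+m-1-\frac{r^2}2\Big)\theta\\
&+h'\vartheta'+h\vartheta'^2+2h\beta'^2 .
\end{align*}
On a soliton $\Delta_ff+f$ is constant, so the left side varies by at most $Cr_0^2\eta+o(1)$. Up to the error in \eqref{A}, the right side equals $-4a_2+(m-1)a_3$ at $\ell$, and $-a_1-2a_2+m\theta(r_0)$ at $r_0$. This proves \eqref{A}.

Next let $b$ be the least constant such that $|U|\le b(|U(r_0)|+d)$ on $[\ell,r_0]$. Use this bound as $\nu$, and integrate \eqref{pt} from $r$ to $r_0$. We get $b\le C+Cr_0^2b$, so $b\le C$. Now \eqref{pt} gives \eqref{B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The proof has three steps.

\textbf{Step A:} We choose the parameters by a fixed point argument. By \eqref{N}, the linearization of $U$ in terms of $y$ is
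\[
\Big(y_1+\tfrac23y_2-y_3,\ \ y_1-\tfrac13y_2,\ \ \tfrac2ry_3'+\big(\tfrac{2(m-1)}{r^2}-1\big)y_3\Big).
\]
Let $\mathsf Bx$ be its value at $r_0$ for $y_j=x_j\varphi_j$. As $r_0\to0$, the matrix $\mathsf B$ has an invertible limit. Fix $r_0$ and then $\eta$ so small that $\mathsf B$ is invertible and that, for large $q$ and $|a|\le\eta$,
\[
|a-\mathsf A^{-1}U(r_0)|\le\eta/2
\]
and the inner solution extends to $r_1$. This is possible by Lemma \ref{inner} and continuous dependence at $y=0$.

Continue the inner solution $y$ beyond $r_1$ by the outer solution with the same value at $r_1$. Put
\[
\Psi(a)=y'(r_1^-)-y'(r_1^+).
\]
Using \eqref{I}, define $s_*>0$ by $s_*^2I=(m^2-1)/3$. Let $\Pi$ be the nearest point projection onto the box $\mathcal Q=[s_*/2,2s_*]\times[-1,1]^2$. For large $q$,
\[
(a,x)\mapsto\Big(a-\mathsf A^{-1}\big(U(r_0)-\sqrt\varepsilon\,\mathsf Bx\big),\ \Pi\big(x-\Psi(a)\big)\Big)
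\]
is a continuous map of $\{|a|\le\eta\}\times\mathcal Q$ to itself. By Brouwer's theorem it has a fixed point. There $U(r_0)=\sqrt\varepsilon\,\mathsf Bx$, and
\begin{equation}\label{sg}
\begin{aligned}
\Psi_j>0&\ \Longrightarrow\ x_j\text{ is the left endpoint of its interval},\\
\Psi_j<0&\ \Longrightarrow\ x_j\text{ is the right endpoint of its interval}.
\end{aligned}
\end{equation}

\textbf{Step B:} We show that $\Psi=0$ for large $q$. It suffices to do so along a subsequence of any sequence $q\to\infty$, so we may assume $x\to\bar x$.

By \eqref{B} and Lemma \ref{outer}, $y/\sqrt\varepsilon$ subconverges, in $C^1_{\rm loc}$ on $(0,r_1]$ and on $[r_1,\infty)$, to a continuous function $\psi$ that solves \eqref{lin} on both intervals. It is bounded near $0$, and $\psi,\psi'$ grow at most polynomially. By the definition of $\mathsf B$, we have $\psi_j=\bar x_j\varphi_j$ on $(0,r_1]$.

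For $j=2,3$ the linear equation has the form $(w_j\psi_j')'=c_jw_j\psi_j$, where $w_2=w$, $w_3=w/r^2$ and $c_j(r)>0$. Thus
\[
w_j(r_1)\psi_j(r_1)\big(\psi_j'(r_1^-)-\psi_j'(r_1^+)\big)=\int_0^\infty w_j(\psi_j'^2+c_j\psi_j^2)\,dr .
\]
If $\bar x_j\ne0$, then $\Psi_j$ eventually has the sign of $\bar x_j$, contrary to \eqref{sg}. Hence $\bar x_2=\bar x_3=0$ and $\psi_2=\psi_3=0$. By \eqref{sg}, $\Psi_2=\Psi_3=0$ for large $q$.

On $[r_1,\infty)$ the Wronskian $w(\psi_1'\varphi_1-\psi_1\varphi_1')$ is constant and tends to $0$. So $\psi_1=\bar x_1\varphi_1$ everywhere. Since $\bar x_1\varphi_1(r_1)>0$, Lemma \ref{outer} shows that the outer solution stays in $\mathcal D$ for large $q$. It therefore solves the original system. Extend $W$ continuously by \eqref{E1}. Then $W\to w$ pointwise, and $W\le Cr^me^{-cr^2}$.

We have $\Delta_f\varphi_1=-\varphi_1+4(h-1)$. As $r\to\ell$, we have $hy_1\to0$ and $hy_1'\to h'(\ell)/6$. Green's formula on the two intervals gives
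\begin{equation}\label{green}
\begin{aligned}
(Wh\varphi_1)(r_1)\,\Psi_1={}&\tfrac16W(\ell)h'(\ell)\varphi_1(\ell)\\
&+\int_\ell^\infty W\big[\varphi_1(F_1+y_1)-4(h-1)y_1\big]dr .
\end{aligned}
\end{equation}
The first term on the right is $-(\frac{m^2-1}3+o(1))\varepsilon$.

On $(\ell,2\ell]$ the bracket is $O(1+|\log(1-d)|)$, so this interval contributes $O(\ell^{m+1})=o(\varepsilon)$. Elsewhere the bracket is $O((1+r^2)|y|^2)$. On $[2\ell,r_0]$, \eqref{B} gives
\[
W|y|^2\le Cr^m(\varepsilon+d^2)\le C\varepsilon,
\]
and on $[r_0,\infty)$ we have $|y|^2\le C\varepsilon(1+r)^C$. Since $F_1+y_1=y_1^2+O(y_2^2+|y|^3)$, dominated convergence in \eqref{green} yields
\[
\varepsilon^{-1}(Wh\varphi_1)(r_1)\,\Psi_1\to(\bar x_1^2-s_*^2)I .
\]
As before, \eqref{sg} forces $\bar x_1=s_*$, and then $\Psi_1=0$ for large $q$.

Thus $y$ is $C^1$ at $r_1$, and so it is a smooth solution on $(\ell,\infty)$. By \eqref{bolt} it defines a smooth soliton on $M_q$. The metric is complete because $h\le e^2$ on $[r_1,\infty)$.

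\textbf{Step C:} We estimate the eigenvalues. Let $z$ range over the first spherical harmonics on $\Sp^m$. The functions $rz$ form an $(m+1)$-dimensional space of functions with mean zero. Their Rayleigh quotient is
\[
\frac{\int_\ell^\infty(h+m)W\,dr}{\int_\ell^\infty r^2W\,dr}\longrightarrow\frac{(m+1)\int_0^\infty w\,dr}{\int_0^\infty r^2w\,dr}=\frac12 .
\]
Since $m+1=n-3$, the min-max principle gives $\lambda_{n-3}(M_q)\to\frac12$.

If $\lambda_1(M_q)=\frac12$, then $M_q$ splits off a line. Any two compact cycles could then be translated apart. However, the cycles $\Sp^2\times\{{\rm pt}\}$ and $\Sp^2\times\Sp^m$, where $\Sp^2$ is the zero section, have intersection number $\pm q$. Hence $\lambda_1(M_q)>\frac12$.
\end{proof}

\end{document}
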